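# Affine Demazure products by reflecting paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Nie expressed the translation part of certain Demazure products in an extended affine Weyl group through the quantum Bruhat graph. We give a short, uniform proof that uses only textbook facts about roots and alcoves. It assumes nothing about the quantum Bruhat graph beyond its definition. The same argument also gives Schremmer's formula for arbitrary Demazure products.

## 1. The theorem and earlier work

Fix a based reduced root datum with roots $R\supset R^+$, coweight lattice $X$ and Weyl group $W$. Let $2\rho$ be the sum of the positive roots. Let $\widetilde W=X\rtimes W$ be the extended affine Weyl group, with length function $\ell$ and Demazure product $*$.

The *quantum Bruhat graph* $\Gamma$ of [BFP] has vertex set $W$. For $\alpha\in R^+$ it has an edge from $u$ to $us_\alpha$

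- of weight $0$, if $\ell(us_\alpha)=\ell(u)+1$;
- of weight $\alpha^\vee$, if $\ell(us_\alpha)=\ell(u)+1-\langle2\rho,\alpha^\vee\rangle$.

The weight of a directed path is the sum of the weights of its edges. All shortest paths from $u$ to $v$ have the same weight, written $\operatorname{wt}(u,v)$. This is a lemma of Postnikov [P, Lemma 1], which our proof recovers along the way.

**Theorem A** (He–Nie [HN, Theorem 1.1]). *Let $\mu_1,\mu_2\in X$ be dominant and let $x,y\in W$. Suppose that $a=t^{\mu_1}y$ is minimal in $Wa$ and that $b=xt^{\mu_2}$ is maximal in $bW$. Then $\mu_1+\mu_2-\operatorname{wt}(y^{-1},x)$ is dominant, and*
$$a*b\in W\,t^{\mu_1+\mu_2-\operatorname{wt}(y^{-1},x)}.$$

**Earlier proofs.** He and Nie pass to a loop group. They use Kottwitz's classification of its $\sigma$-conjugacy classes and Milićević's formula for the generic Newton points of superregular elements [M]. As they point out, that formula has a long and technical proof.

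Schremmer [Sc, Theorem 5.11] later computed $a*b$ combinatorially for all $a$ and $b$. His paper first develops a theory of weights in parabolic quantum Bruhat graphs and a criterion for the affine Bruhat order. Its inputs include the basic properties of $\operatorname{wt}$, a diamond lemma and a lifting theorem from [LNSSS].

**What is new.** The contribution of this note is the proof. Write $a*b=zt^\nu$. By reflecting paths, one letter of $a$ at a time, we show that
$$\{\text{weights of paths from }y^{-1}\text{ to }x\}=(\mu_1+\mu_2-\nu)+\{\text{weights of paths from }1\text{ to }z\}.\tag{1}$$
The least weight of a path from $1$ to $z$ is plainly $0$, and Theorem A follows. The argument needs no loop groups, superregular elements, parabolic graphs, rank-two checks or description of the affine Bruhat order. To my knowledge this derivation is new.

The tools are known. The order $\preceq$ below is Lusztig's generic, or semi-infinite, order [Lu]. Its link with $\Gamma$ goes back to Peterson and Lam–Shimozono [LS], and forms of Lemmas 1 and 2 appear in [Lu] and [INS]. The operation $\circ$ is the semi-infinite Demazure product studied in [BJK]. We prove everything we need about these objects. Sections 2–4 contain the whole proof of Theorem A, and Section 5 treats arbitrary products.

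## 2. Alcoves

This section recalls standard facts; see [Hu, Chapter 4] and [IM].

The group $\widetilde W$ acts on $X\otimes\mathbb R$, with $t^\lambda$ acting as translation by $\lambda$. We view roots as linear functions on this space. The *reflections* are the elements $t^{m\alpha^\vee}s_\alpha$ with $\alpha\in R^+$ and $m\in\mathbb Z$. Each is determined by its *mirror* $\{\alpha=m\}$.

Let $A=\{0<\alpha<1\text{ for all }\alpha\in R^+\}$ be the base alcove. Let $S$ be the set of reflections in its walls, and let $\Omega$ be its stabilizer. Every $a\in\widetilde W$ has a reduced expression $a=s_l\cdots s_1\tau$ with $s_i\in S$, $\tau\in\Omega$ and $l=\ell(a)$. The Demazure product is
$$a*b=s_l*(\cdots*(s_1*\tau b)),$$
where $s*q$ is the longer of $q$ and $sq$.

Put $A_p=p^{-1}A$. Then $\ell(p)$ is the number of mirrors separating $A$ from $A_p$. For $s\in S$, the only mirror separating $A_p$ from $A_{sp}$ is that of $p^{-1}sp$. The element $p$ is minimal (respectively maximal) in $pW$ exactly when $A_p$ lies in the dominant (respectively antidominant) chamber.

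For $p=ut^\lambda$ with $u\in W$, and for $\alpha\in R^+$, define
$$L(p)=\ell(u)+\langle2\rho,\lambda\rangle,\qquad n_\alpha(p)=\langle\alpha,\lambda\rangle+\begin{cases}0&\text{if }u\alpha>0,\\1&\text{if }u\alpha<0.\end{cases}$$
On $A_p=u^{-1}A-\lambda$ we have $-n_\alpha(p)<\alpha<1-n_\alpha(p)$. The facts above therefore give:

- **(A1)** $L(p)=\sum_{\alpha>0}n_\alpha(p)$ and $\ell(p)=\sum_{\alpha>0}|n_\alpha(p)|$.
- **(A2)** Left multiplication by $s\in S$ changes exactly one $n_\alpha$, by $\pm1$. Left multiplication by $\tau\in\Omega$ changes none.
- **(A3)** $p$ is minimal in $pW$ if and only if all $n_\alpha(p)\le0$. It is maximal in $pW$ if and only if all $n_\alpha(p)\ge1$.

## 3. Two lemmas

Draw an *arrow* $p\to q$ if $q=pr$ for a reflection $r$ and $L(q)=L(p)+1$. Write $p\preceq q$ if a chain of arrows, possibly empty, leads from $p$ to $q$.

**Lemma 1.**

1. *Let $r$ be the reflection with mirror $\{\alpha=m\}$, where $\alpha\in R^+$. Then $L(pr)>L(p)$ if and only if $\alpha>m$ on $A_p$.*
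2. *Let $u,v\in W$ and $\lambda,\xi\in X$. Then $ut^\lambda\preceq vt^{\lambda+\xi}$ if and only if $\Gamma$ has a path of weight $\xi$ from $u$ to $v$. Every such path has $\ell(v)-\ell(u)+\langle2\rho,\xi\rangle$ edges.*

*Proof.* Let $I=\{\beta\in R^+:s_\alpha\beta<0\}$. The reflection $s_\alpha$ permutes $R^+\setminus I$, so the sum of these roots pairs to zero with $\alpha^\vee$. Each $\beta\in I$ has $\langle\beta,\alpha^\vee\rangle\ge1$, and $\alpha\in I$ has $\langle\alpha,\alpha^\vee\rangle=2$. This gives the familiar inequality
$$\langle2\rho,\alpha^\vee\rangle>|I|=\ell(s_\alpha)\ge|\ell(us_\alpha)-\ell(u)|\qquad(u\in W).\tag{2}$$

Write $p=ut^\lambda$ and $k=-\langle\alpha,\lambda\rangle-m$. Then
$$pr=us_\alpha t^{\lambda+k\alpha^\vee},\qquad L(pr)-L(p)=\ell(us_\alpha)-\ell(u)+k\langle2\rho,\alpha^\vee\rangle.$$
By (2), this difference is positive exactly when $k>0$, or when $k=0$ and $u\alpha>0$. Equivalently, $u\alpha+k>0$ on $A$, which means that $\alpha>m$ on $A_p$. This proves part 1.

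Again by (2), the difference can equal $1$ only if $k=0$ or $k=1$. In these two cases, it equals $1$ exactly when $\Gamma$ has an edge of weight $k\alpha^\vee$ from $u$ to $us_\alpha$. As $m$ varies, $k$ takes every integer value. So the arrows $ut^\lambda\to vt^{\lambda+\xi}$ correspond to the edges of weight $\xi$ from $u$ to $v$. Part 2 follows by concatenation, since each arrow raises $L$ by one. ∎

For $s\in S$, let $s\circ q$ be whichever of $q$ and $sq$ has the larger value of $L$.

**Lemma 2.** *Let $s\in S$ and suppose that $L(sp)>L(p)$. Then $p\preceq q$ if and only if $sp\preceq s\circ q$.*

*Proof.* Call $w$ *low* if $w\to sw$, and *high* if $sw\to w$. By (A2), every element is exactly one of the two. If an arrow joins two low elements or two high elements, left multiplication by $s$ carries it to an arrow, because it changes $L$ equally at both ends.

We claim that an arrow $w\to wr$ from a low element to a high element has $wr=sw$. Otherwise $r\ne w^{-1}sw$, so $A_w$ and $A_{sw}$ lie on the same side of the mirror of $r$. Lemma 1(1) then gives $L(swr)>L(sw)$. But $L(swr)=L(wr)-1=L(w)<L(sw)$, a contradiction.

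The element $p$ is low. Let $q^-\to q^+$ be the low and high members of $\{q,sq\}$, so that $q^+=s\circ q$. Each of the two conditions in the lemma implies $p\preceq q^+$. It remains to show that $p\preceq q^+$ implies both.

Take a chain $p=p_0\to\cdots\to p_N=q^+$. Let $p_i$ be its first high vertex and $p_j$ its last low vertex. By the claim, $p_i=sp_{i-1}$ and $p_j=sp_{j+1}$. Reflecting the initial segment, or the final segment, gives chains
$$sp=sp_0\to\cdots\to sp_{i-1}=p_i\to\cdots\to p_N=q^+,$$
$$p=p_0\to\cdots\to p_j=sp_{j+1}\to\cdots\to sp_N=q^-.$$
Thus $sp\preceq s\circ q$ and $p\preceq q^-\preceq q$. ∎

For each $a\in\widetilde W$, fix a reduced expression $a=s_l\cdots s_1\tau$ and put
$$a\circ q=s_l\circ(\cdots\circ(s_1\circ\tau q)).$$
By (A2), left multiplication by $\tau$ preserves $L$ and is an automorphism of $\preceq$. If $L(ap)=L(p)+l$, then each $s_i$ must raise $L$ on the way from $\tau p$ to $ap$. Applying Lemma 2 once for each letter gives
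$$p\preceq q\iff ap\preceq a\circ q\qquad\text{whenever }L(ap)=L(p)+\ell(a).\tag{3}$$

## 4. Proof of Theorem A

Suppose that all $n_\alpha(q)\ge1$, and let $s\in S$. Then all $n_\alpha(sq)\ge0$, so $L=\ell$ at both $q$ and $sq$. Hence $s*q=s\circ q$. This element again has all $n_\alpha\ge1$, since passing from $q$ to $s\circ q$ decreases no $n_\alpha$. By (A3) we can start with $q=\tau b$ and iterate. We obtain
$$a*b=a\circ b=zt^\nu$$
for some $z\in W$ and $\nu\in X$, with all $n_\alpha(zt^\nu)\ge1$. In particular, $\nu$ is dominant.

Next, $a^{-1}$ is minimal in $a^{-1}W$, so $L(a^{-1})=-\ell(a)$ by (A1) and (A3). For every $\eta\in X$, the element $p=a^{-1}t^\eta=y^{-1}t^{\eta-\mu_1}$ therefore satisfies
$$L(p)+\ell(a)=\langle2\rho,\eta\rangle=L(ap).$$
Now (3), with $q=b$, says
$$y^{-1}t^{\eta-\mu_1}\preceq xt^{\mu_2}\iff t^\eta\preceq zt^\nu.$$
Put $\gamma=\mu_1+\mu_2-\nu$, and take $\eta=\mu_1+\mu_2-\xi$ for an arbitrary $\xi\in X$. By Lemma 1(2), there is a path of weight $\xi$ from $y^{-1}$ to $x$ if and only if there is a path of weight $\xi-\gamma$ from $1$ to $z$. This is (1).

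A reduced word for $z$ gives a path of weight $0$ from $1$ to $z$, and every path weight is a sum of positive coroots. So some path from $y^{-1}$ to $x$ has weight $\gamma$, and every other weight $\xi$ of such a path has $\langle2\rho,\xi\rangle>\langle2\rho,\gamma\rangle$. By the edge count in Lemma 1(2), the shortest paths are exactly those of weight $\gamma$. Hence
$$\nu=\mu_1+\mu_2-\operatorname{wt}(y^{-1},x).\qquad∎$$

**Remark.** By (A3), any $x,y\in W$ satisfy the hypotheses when $\mu_1=\mu_2$ is the sum of the positive coroots. The proof thus shows that any two vertices of $\Gamma$ are joined by a path, that all shortest paths between them have the same weight, and that every path weight exceeds this one by a sum of positive coroots. This is all of [P, Lemma 1].

## 5. Arbitrary products

This section is not needed for Theorem A. It shows that (3) also gives the general formula.

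By (A2), for all $c,g\in\widetilde W$ we have
$$L(cg)\le L(g)+\ell(c).\tag{4}$$
Let $P(c)$ be the set of $g$ for which equality holds. It is stable under right multiplication by translations. The set $\operatorname{LP}(c)=P(c)\cap W$ is Schremmer's set of *length positive* elements [Sc, Lemma 2.3].

The set $\operatorname{LP}(c)$ is nonempty. Indeed, pick a point $e\in A$ and an element $v\in W$ such that $v^{-1}(e-c^{-1}e)$ is dominant. Since $n_\alpha(p)=-\lfloor\langle\alpha,p^{-1}e\rangle\rfloor$, we get $n_\alpha(cv)\ge n_\alpha(v)$ for all $\alpha>0$. So $L(cv)-L(v)$ counts the mirrors separating $v^{-1}A$ from $v^{-1}A_c$, and there are $\ell(c)$ of them.

**Theorem B** (Schremmer [Sc, Theorem 5.11]). *Let $a=w_1t^{\lambda_1}$ and $b=w_2t^{\lambda_2}$, with $w_i\in W$ and $\lambda_i\in X$. Choose $v_1\in\operatorname{LP}(a)$ and $v_2\in\operatorname{LP}(b)$ so that the distance $d$ from $v_1$ to $w_2v_2$ in $\Gamma$ is as small as possible. Then $\ell(a*b)=\ell(a)+\ell(b)-d$, and*
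$$a*b=w_1v_1\,t^{\,v_1^{-1}\lambda_1+v_2^{-1}\lambda_2-\operatorname{wt}(v_1,w_2v_2)}\,v_2^{-1}.$$

*Proof.* Put $c=a*b$, and let $\le$ be the Bruhat order. We use two standard Coxeter-theoretic properties of the Demazure product (see [He], or [Sa, §2.6]):

- $c=\max\{a'b:a'\le a\}$;
- $c=a'b=ab'$ for some $a'\le a$ and $b'\le b$, with lengths adding in both products.

Take $g_0\in P(c)$. Applying (4) to each factor in these two factorizations gives
$$g_0\in P(b)\cap P(b'),\qquad b'g_0\in P(a).$$
In particular, $b\circ g_0=bg_0$.

If $p\preceq q$, then both $p$ and $sp$ are $\preceq s\circ q$. For $sp$, use Lemma 2 when $p$ is low and the arrow $sp\to p$ otherwise. Since $b'$ is a subword of the reduced expression of $b$, induction along that expression gives $b'g_0\preceq b\circ g_0=bg_0$. By Lemma 1(2), this yields a path from an element of $\operatorname{LP}(a)$ to an element of $w_2\operatorname{LP}(b)$. Counting its edges, we find
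$$d\le L(bg_0)-L(b'g_0)=\ell(b)-\ell(b')=\ell(a)+\ell(b)-\ell(c).\tag{5}$$

Now put $g=v_2\in P(b)$ and $h=v_1t^{v_2^{-1}\lambda_2-\operatorname{wt}(v_1,w_2v_2)}\in P(a)$. By Lemma 1(2), $h\preceq bg$ and $L(bg)-L(h)=d$. By (3),
$$ah\preceq a\circ(bg)=a''bg$$
for some $a''\le a$. Therefore
$$\ell(a)+\ell(b)-d=L(ah)-L(g)\le L(a''bg)-L(g)\le\ell(a''b)\le\ell(c).$$
By (5), equality holds throughout. Since $ah\preceq a''bg$ and $a''b\le c$, this forces $ah=a''bg$ and $a''b=c$. So $c=ahg^{-1}$, which is the stated formula. ∎
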